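\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\Aa}{\mathbf{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mods}[1]{\,(\mathrm{mod}\,{#1})}
\newcommand{\sumst}{\sideset{}{^*}\sum}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sums of a quadratic form and a cubic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Hardy--Littlewood asymptotic formula for the number of representations of an integer as the sum of a non-degenerate binary quadratic form and a non-singular ternary cubic form. We also prove a weighted formula for one square and a non-singular cubic form in six variables. In both problems, square-root cancellation in the complete exponential sums leaves an error as large as the main term. We gain a power of a logarithm by averaging over the modulus, using a fourth moment which is computed by a monodromy argument.
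\end{abstract}

\maketitle

\section{Introduction}

The classical circle method does not solve problems of Waring type in which the reciprocals of the exponents have sum at most~$2$ (see, e.g., the introduction of~\cite{wooley}). One of the few asymptotic formulas known at this limit is that of Hooley~\cite{hooley23} for sums of two squares and three cubes. We show that this formula persists when the squares and the cubes are replaced by arbitrary non-singular forms.

\subsection{Representations of integers}

Let $C\in\Zz[x_1,\dots,x_n]$ be a non-singular cubic form, with Hessian matrix $H(x)$, and let $Q\in\Zz[y_1,\dots,y_s]$ be a non-degenerate quadratic form. We assume throughout that
$$
s\in\{1,2\},\qquad n+3s\geq 9,
$$
the cases of interest being $(n,s)=(3,2)$ and $(n,s)=(6,1)$. Put $F(x,y)=C(x)+Q(y)$. For an integer $N\neq 0$, a smooth compactly supported function $W$ on $\Rr^{n+s}$ and $P\geq 2$, let
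$$
R_W(N;P)=\sum_{\substack{(x,y)\in\Zz^{n+s}\\ F(x,y)=N}}W\Bigl(\frac{x}{P},\frac{y}{P^{3/2}}\Bigr).
$$
The complete exponential sums attached to this problem are
$$
T(c,b;q)=\frac{1}{q^{(n+s+1)/2}}\sumst_{a\mods q}\ \sum_{x,y\mods q}e\Bigl(\frac{a(F(x,y)-N)+c\cdot x+b\cdot y}{q}\Bigr)
$$
for $c\in\Zz^n$ and $b\in\Zz^s$, where the star means that $(a,q)=1$. The singular series and the singular integral are
$$
\mathfrak{S}(N)=\sum_{q\geq 1}\frac{T(0,0;q)}{q^{(n+s-1)/2}},\qquad
\mathfrak{J}_W(\nu)=\int_{\Rr}\int_{\Rr^{n+s}}W(z)e(\theta(F(z)-\nu))\,dz\,d\theta .
$$

\begin{theorem}\label{th-main}
If $s=1$, assume that $\det H(x)\neq 0$ on the support of~$W$; if $s=2$, let $W$ be arbitrary. There exists $\delta>0$, depending only on~$n$, such that
$$
R_W(N;P)=\Bigl(\mathfrak{S}(N)\,\mathfrak{J}_W(N/P^3)+O\bigl((\log P)^{-\delta}\bigr)\Bigr)P^{\,n+3s/2-3}
$$
uniformly for all integers $N\neq 0$. The series $\mathfrak{S}(N)$ converges absolutely, and is bounded independently of~$N$.
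\end{theorem}

Implied constants may depend on $C$, $Q$ and $W$, and on exponents such as $\eps$ and~$A$ when these occur. They never depend on $N$, $b$ or~$c$.

\begin{corollary}\label{cor-main}
Let $C$ be a non-singular integral ternary cubic form, and let $Q$ be a positive definite integral binary quadratic form.

\emph{(1)} Let $\Omega\subset\Rr^3$ be bounded and Jordan measurable. As $N\to+\infty$, the number of integral solutions of $C(x)+Q(y)=N$ with $x\in N^{1/3}\Omega$ is
$$
\Bigl(\mathfrak{S}(N)\vol\{y : Q(y)\leq 1\}\vol\{x\in\Omega : C(x)<1\}+o(1)\Bigr)N.
$$

\emph{(2)} If $Q=y_1^2+y_2^2$ and no prime divides all the values of~$C$, then $\mathfrak{S}(N)\gg 1$. In particular, every large integer $N$ is of the form
$$
N=y_1^2+y_2^2+C(x_1,x_2,x_3)\qquad\text{with}\qquad 1\leq x_1,x_2,x_3\leq N^{1/3}.
$$
\end{corollary}

\subsection{Averages of the exponential sums}

If $n+3s=9$, then even the bound $T(c,b;q)\ll 1$ for all~$q$ would only give an error term $O(1)$ in Theorem~\ref{th-main}. We need to know that these sums tend to~$0$ on average.

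\begin{theorem}\label{th-average}
Let $b\in\Zz^s$ and $V>0$. For each $q\geq 1$, let $\mathcal{B}_q\subset\Rr^n$ be a translate of $[0,V]^n$. For $Y\geq 1$, put
$$
\Sigma(Y)=\sum_{q\leq Y}\ \sum_{c\in\mathcal{B}_q\cap\Zz^n}|T(c,b;q)|.
$$

\emph{(1)} We have
$$
\Sigma(Y)\ll (|N|Y)^{\eps}\bigl(YV^n+Y^{n/3+5/6}\bigr).
$$

\emph{(2)} There exists $\delta>0$, depending only on~$n$, such that if $Y\geq 2$ and $|N|\leq Y^4$, then
$$
\Sigma(Y)\ll \frac{YV^n}{(\log Y)^{\delta}}+Y^{n/3+5/6+\eps}.
$$
\end{theorem}

For most primes~$p$, the mean square of $T(c,b;p)$ is close to~$1$. The saving in~(2) arises because $|T(c,b;p)|$ is nevertheless far from constant, as the next result shows.

\begin{theorem}\label{th-4}
Let $p\equiv 2\mods 3$ be a prime not dividing~$N$. For any $b\in\Zz^s$, we have
$$
\frac{1}{(p-1)p^n}\sum_{v\in\Ff_p^{\times}}\sum_{c\in\Ff_p^n}|T(c,vb;p)|^4=2+O(p^{-1/2}).
$$
\end{theorem}

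\begin{remark}
The circle method provides an average over~$c$, but none over~$b$, since the relevant frequencies $b$ are essentially bounded. The average over~$v$ in Theorem~\ref{th-4} comes from the modulus. Indeed, for coprime $q_1$ and~$q_2$, the Chinese Remainder Theorem gives
\begin{equation}\label{eq-twist}
T(c,b;q_1q_2)=T(\bar{q}_2c,\bar{q}_2b;q_1)\,T(\bar{q}_1c,\bar{q}_1b;q_2),
\end{equation}
and $v$ will be the inverse of the cofactor of~$p$ in~$q$.
\end{remark}

\subsection{Previous work}

Linnik~\cite{linnik} proved that every large integer is a sum of two squares and three cubes, and Hooley~\cite{hooley23} obtained the asymptotic formula. For one square and six cubes, see Sinnadurai~\cite{sinnadurai}. Vaughan~\cite{vaughan} showed that one square and five cubes represent all large integers. These results concern diagonal forms.

For general non-singular cubic forms, Heath-Brown~\cite{hb10} treated the equation $C(x)=0$ in ten variables. Hooley~\cite{hooley9} reached nine variables by saving a power of a logarithm in the mean absolute value of the exponential sums; see also Katz~\cite{katz-perv}. Grimmelt and Sawin~\cite{gs} carried out this strategy for the equation $C(x)=y^2$ with $n\geq 6$. Theirs is the result closest to Theorem~\ref{th-main}: it corresponds to $s=1$ and to the value $N=0$, which we exclude. We know of no earlier asymptotic formula, for a general form~$C$ and $N\neq 0$, in either of the cases $(3,2)$ and $(6,1)$.

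We follow the same overall strategy, with two differences. First, the sums $T(c,b;q)$ are not multiplicative in~$q$ when $N\neq 0$. We handle the relation~\eqref{eq-twist} by an argument of Hooley~\cite{hooley-roots} and Fouvry and Michel~\cite{fm}, in the form given by Kowalski and Soundararajan~\cite[\S 2]{ks}, who also use a fourth moment to bound a first moment. Second, $N$ is as large as~$P^3$, so the estimates modulo~$p$ must be uniform in~$N$, and must hold on a set of primes which essentially does not depend on~$N$. Theorem~\ref{th-4} has both properties.

\subsection*{Outline of the paper}

Section~\ref{sec-prelim} contains the bounds for a fixed modulus. In Section~\ref{sec-average} we deduce Theorem~\ref{th-average} from these bounds and Theorem~\ref{th-4}. Theorem~\ref{th-main} follows in Section~\ref{sec-main}. Section~\ref{sec-4} gives the proof of Theorem~\ref{th-4}, which depends only on Section~\ref{sec-prelim}, and Section~\ref{sec-cor} gives that of Corollary~\ref{cor-main}.

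\section{Exponential sums to a fixed modulus}\label{sec-prelim}

Fix a positive multiple $\Delta$ of~$6$ such that $C$ is non-singular and $Q$ is non-degenerate modulo every prime $p\nmid\Delta$. The matrix $H(x)$ is linear in~$x$, the expression $u\cdot H(x)w$ is symmetric in $(u,x,w)$, and $H(x)x=2\nabla C(x)$. Since $\nabla C$ vanishes only at~$0$, its fibers have at most $2^n$ points, by B\'ezout's theorem.

\begin{lemma}\label{lm-rank}
Let $Z_r$ be the locus where $H(x)$ has rank~$r$. Then $\dim Z_r\leq r$, and for $r\geq 1$ we have $\dim (Z_r\cap\{C=0\})\leq r-1$. This holds in characteristic~$0$ and, after enlarging~$\Delta$, in characteristic $p\nmid\Delta$.
\end{lemma}

\begin{proof}
It is enough to work in characteristic~$0$. Let $\mathcal{Z}$ be the cone of pairs $(x,w)$ with $H(x)w=0$. Over $Z_r$, it is a vector bundle of rank $n-r$. So we must show that $\dim\mathcal{Z}\leq n$, and that $\{x=0\}$ is the only component of dimension~$n$ on which $C(x)$ vanishes.

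The kernel of the linear map $\pi(x,w)=x+w$ meets $\mathcal{Z}$ only at the origin, because $H(x)x=0$ implies $x=0$. Hence $\pi$ is finite on~$\mathcal{Z}$, and $\dim\mathcal{Z}\leq n$.

Consider a component of dimension~$n$ on which $C(x)=0$. At a general point $(x,w)$ of this component, $\pi$ maps the tangent space onto~$\Aa^n$. A tangent vector $(x',w')$ satisfies
$$
\nabla C(x)\cdot x'=0,\qquad H(x')w+H(x)w'=0.
$$
We take the scalar product of the second equation with~$x$. Since $x\cdot H(x')w=x'\cdot H(x)w=0$, we get $\nabla C(x)\cdot w'=0$. Thus $\nabla C(x)$ is orthogonal to all the vectors $x'+w'$, so $\nabla C(x)=0$ and $x=0$.
\end{proof}

For $(a,q)=1$, define
$$
S(a,c;q)=q^{-n/2}\sum_{x\mods q}e\Bigl(\frac{aC(x)+c\cdot x}{q}\Bigr).
$$
This is a real number. For $(t,q)=1$ and $(q_1,q_2)=1$, we have
\begin{equation}\label{eq-scale}
S(a,tc;q)=S(a\bar{t}^{\,3},c;q),\qquad S(a,c;q_1q_2)=S(aq_2^2,c;q_1)S(aq_1^2,c;q_2).
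\end{equation}
The sum over~$y$ in the definition of $T$ is a Gauss sum of size $O(q^{s/2})$, so that
\begin{equation}\label{eq-TS}
T(c,b;q)\ll q^{-1/2}\sumst_{a\mods q}|S(a,c;q)|.
\end{equation}
For a prime $p\nmid\Delta$, we can evaluate the Gauss sum. Writing $\chi$ for the Legendre symbol, we find
\begin{equation}\label{eq-Tp}
|T(c,b;p)|=\frac{1}{\sqrt p}\Bigl|\sum_{a\in\Ff_p^{\times}}\chi(a)^s e\Bigl(-\frac{aN+\bar{a}B(b)}{p}\Bigr)S(a,c;p)\Bigr|,
\end{equation}
where $B$ is a quadratic form over~$\Ff_p$.

We use the following results of Deligne and Katz.

\begin{proposition}\label{pr-deligne}
\emph{(1) (\cite[3.7.2, 3.7.3]{deligne})} Let $p>3$ and let $G$ be a non-singular cubic form in $m$ variables over~$\Ff_p$. There is a lisse $\ell$-adic sheaf on $\Aa^m_{\Ff_p}$, of rank~$2^m$ and pure of weight~$0$, whose trace function on any finite extension $k$ of~$\Ff_p$ is
$$
c\mapsto (-1)^m|k|^{-m/2}\sum_{x\in k^m}\psi_k(G(x)+c\cdot x),\qquad \psi_k(t)=e\Bigl(\frac{\mathrm{tr}_{k/\Ff_p}(t)}{p}\Bigr).
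$$
Up to a twist, it is the only non-zero direct image with compact supports of the Artin--Schreier sheaf of $G(x)+c\cdot x$ under $(x,c)\mapsto c$.

\emph{(2) (\cite[Th.\,12]{katz-betti})} On an affine variety over~$\bar{\Ff}_p$, consider the tensor product of the Artin--Schreier sheaf of a polynomial with the Kummer sheaf of an invertible polynomial. The sum of its Betti numbers with compact supports is bounded in terms of the number of variables, the number of equations, and the degrees of all the polynomials involved.
\end{proposition}

For $p\nmid\Delta$ and $a\in\Ff_p^\times$, let $\mathcal{S}_a$ be the sheaf attached to $G=aC$. Its existence implies that $|S(a,c;p)|\leq 2^n$.

We call a prime power $p^j$ \emph{good} if $j\leq 2$ and $p\nmid\Delta N$, and \emph{bad} otherwise.

\begin{lemma}\label{lm-good}
There is $M\geq 1$, depending only on~$n$, such that $|T(c,b;p^j)|\leq M$ for all good prime powers~$p^j$ and all $c$ and~$b$.
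\end{lemma}

\begin{proof}
Let $j=1$. In~\eqref{eq-Tp} we write $a=g\bar{t}^{\,3}$, and average over $g\in\Ff_p^{\times}$. By~\eqref{eq-scale}, it suffices to show that for each~$g$ we have
$$
\sum_{t\in\Ff_p^{\times}}\chi(t)^se\Bigl(-\frac{gN\bar{t}^{\,3}+\bar{g}B(b)t^3}{p}\Bigr)S(g,tc;p)\ll_n\sqrt{p}.
$$
Up to sign, the summand is the trace function of $\mathcal{L}\otimes\mathcal{F}$ on~$\mathbf{G}_m$, where $\mathcal{L}$ has rank one and $\mathcal{F}$ is the pull-back of $\mathcal{S}_g$ by $t\mapsto tc$. The sheaf $\mathcal{F}$ is lisse at~$0$. The sheaf $\mathcal{L}$ is wildly ramified there, because $p\nmid 3N$. So the tensor product has no coinvariants under the inertia group at~$0$, and its $H^2_c$ vanishes. The dimension of its $H^1_c$ is bounded by Proposition~\ref{pr-deligne}\,(2), applied in the variables $(t,t^{-1},x)$. Deligne's theorem~\cite[3.3.1]{deligne} then gives the bound.

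Let $j=2$. Summing first over the lifts to $\Zz/p^2\Zz$ of a given class $(a,x,y)$ modulo~$p$, we see that $|T(c,b;p^2)|$ is at most the number of solutions modulo~$p$ of
$$
a\neq 0,\qquad a\nabla C(x)=-c,\qquad a\nabla Q(y)=-b,\qquad C(x)+Q(y)=N.
$$
Over $\bar{\Ff}_p$, write $a=u^{-2}$, $x=ux_0$ and $y=u^2y_0$. There are at most $2^n$ choices for~$x_0$, and one for~$y_0$. The last equation becomes $C(x_0)u^3+Q(y_0)u^4=N$, which has at most four roots since $p\nmid N$.
\end{proof}

The remaining lemmas apply to all moduli. Put
$$
U(b;q)=q^{-n}\sum_{c\mods q}|T(c,b;q)|,\qquad
\gamma(p^j)=\max_{p\nmid a}\ p^{-jn}\Bigl|\sum_{x\mods{p^j}}e\Bigl(\frac{aC(x)}{p^j}\Bigr)\Bigr|.
$$

\begin{lemma}\label{lm-parseval}
\emph{(1)} We have $\gamma(p)\ll p^{-n/2}$, $\gamma(p^2)\ll p^{-n}$ and $\gamma(p^j)\ll p^{-jn/3}$ for all $j\geq 0$.

\emph{(2)} We have $U(b;p^j)\ll j$ for $j\geq 1$, and
\begin{equation}\label{eq-2nd}
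p^{-n}\sum_{c\in\Ff_p^n}|T(c,b;p)|^2=1+O(p^{-1/2}).
\end{equation}
\end{lemma}

\begin{proof}
(1) The first bound follows from Proposition~\ref{pr-deligne}. On the primitive vectors of~$\Zz_p^n$, the valuation of $\nabla C$ is bounded, and it is zero if $p\nmid\Delta$. So the vectors $x\not\equiv 0\mods p$ contribute nothing to the sum when $j\geq 2$ and $p\nmid\Delta$, or when $j$ is large and $p\mid\Delta$. In these cases, the substitution $x=px'$ gives $\gamma(p^2)=p^{-n}$ if $j=2$, and $\gamma(p^j)=p^{-n}\gamma(p^{j-3})$ if $j\geq 3$. The other bounds follow.

(2) By orthogonality, we have
$$
q^{-n}\sum_{c\mods q}S(a,c;q)S(a',c;q)=q^{-n}\sum_{x\mods q}e\Bigl(\frac{(a-a')C(x)}{q}\Bigr).
$$
Hence the mean square of $T(c,b;p^j)$ over~$c$ is $\ll\sum_{0\leq i\leq j}p^i\gamma(p^i)\ll j$, since $n\geq 3$. If $j=1$ and $p\nmid\Delta$, then by~\eqref{eq-Tp} the terms $a=a'$ contribute $1-1/p$, and the others contribute $O(p\gamma(p))$. This gives~\eqref{eq-2nd}.
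\end{proof}

The next estimate goes back to Heath-Brown~\cite{hb10}; see also~\cite{bhb}. We include a proof, along the lines of these papers, in order to have the exact form that we need.

\begin{lemma}\label{lm-box}
Let $(a,q)=1$ and let $\mathcal{B}$ be a translate of $[0,V]^n$. Then
$$
\sum_{c\in\mathcal{B}\cap\Zz^n}|S(a,c;q)|\ll q^{\eps}\bigl(V^n+q^{n/3}\bigr).
$$
\end{lemma}

\begin{proof}
By~\eqref{eq-scale} and the bound $S(a,c;p)\ll 1$, we may assume that $q$ is squarefull. We may also assume that $V\geq q^{1/3}$. Write $q=k^2d$ with $d$ squarefree, so that $d\mid k$. Let $\kappa_m(u)$ be the number of $w$ modulo~$m$ with $H(u)w\equiv 0\mods m$. Lemma~\ref{lm-rank} implies that
\begin{equation}\label{eq-kappa}
\sum_{u\mods d}\kappa_d(u)\ll d^{n+\eps}.
\end{equation}

Put $x=u+kv$, with $u$ modulo~$k$ and $v$ modulo~$kd$. The part of the phase which depends on~$v$ is
$$
\frac{v\cdot(a\nabla C(u)+c)}{kd}+\frac{au\cdot\nabla C(v)}{d}.
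$$
The sum over~$v$ vanishes unless $a\nabla C(u)+c\equiv 0\mods k$. In that case, it is $k^n$ times a quadratic Gauss sum modulo~$d$, of size at most $(d^n\kappa_d(u))^{1/2}$. Hence
$$
|S(a,c;q)|\leq\sum_{\substack{u\mods k\\ a\nabla C(u)+c\equiv 0\mods k}}\kappa_d(u)^{1/2}.
$$

We majorize the characteristic function of~$\mathcal{B}$ by a translate of $\phi(c/V)$, where $\phi\geq 0$ is a fixed Schwartz function whose Fourier transform is supported in the unit ball. By Poisson summation, the sum to be estimated is
$$
\ll\Bigl(\frac Vk\Bigr)^n\sum_{|h|\leq L}\Bigl|\sum_{u\mods k}\kappa_d(u)^{1/2}e\Bigl(\frac{ah\cdot\nabla C(u)}{k}\Bigr)\Bigr|,\qquad L=\frac kV.
$$
We apply the Cauchy--Schwarz inequality to the class of $u$ modulo~$d$. By~\eqref{eq-kappa}, the square of the inner sum is
$$
\ll d^{n+\eps}\sum_{w\mods{k/d}}\Bigl|\sum_{u\mods k}e\Bigl(\frac{ad\,u\cdot H(h)w}{k}\Bigr)\Bigr|=d^{n+\eps}k^n\kappa_{k/d}(h).
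$$
Let $r\geq 1$. By Lemma~\ref{lm-rank}, there are $O(L^r)$ integral vectors $|h|\leq L$ such that $H(h)$ has rank~$r$. For each of them, $H(h)$ has a non-zero minor of order~$r$ and size $O(L^r)$, so the Smith normal form gives $\kappa_{k/d}(h)\ll (k/d)^{n-r}L^r$. The rank is zero only for $h=0$. Altogether, we obtain the bound
$$
q^{\eps}V^n\sum_{r=0}^n\Bigl(\frac{L^3d}{k}\Bigr)^{r/2},
$$
and we conclude since $L^3d/k=q/V^3\leq 1$.
\end{proof}

\section{Averages over the modulus: Proof of Theorem~\ref{th-average}}\label{sec-average}

Let $q_0$ be the product of the bad prime powers exactly dividing~$q$. By~\eqref{eq-twist}, \eqref{eq-scale}, \eqref{eq-TS} and Lemmas~\ref{lm-good} and~\ref{lm-box}, we have
$$
\sum_{c\in\mathcal{B}_q\cap\Zz^n}|T(c,b;q)|\ll q^{\eps}q_0^{1/2}\bigl(V^n+q_0^{n/3}\bigr).
$$
Each $q_0$ is a cubefull number times a divisor of $(\Delta N)^2$, so there are $O(|N|^{\eps}t^{1/3})$ possible values $q_0\leq t$. Each of them occurs for at most $Y/q_0$ moduli. For $D\geq 1$, the contribution to $\Sigma(Y)$ of the moduli with $q_0\geq D$ is therefore
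\begin{equation}\label{eq-bad}
\ll(|N|Y)^{\eps}\bigl(YV^nD^{-1/6}+Y^{n/3+5/6}\bigr).
\end{equation}
The case $D=1$ is part~(1).

For part~(2), we may assume that $Y$ is large. We may also assume that $V>Y^{1/4}$, since otherwise $YV^n\leq Y^{n/3+5/6}$ and part~(1) suffices. Let
$$
z=\exp\Bigl(\frac{\log Y}{(\log\log Y)^2}\Bigr).
$$
We write $q=q_0q_1r$, where the prime factors of $q_1$ are at most~$z$ and those of~$r$ exceed~$z$. By~\eqref{eq-bad}, we can discard the moduli with $q_0>Y^{1/8}$.

Consider next the moduli with $q_0\leq Y^{1/8}<q_1$. Since $q_0\leq V$, Lemmas~\ref{lm-good} and~\ref{lm-parseval} show that the sum over~$c$ is $\ll V^n\tau(q)^K$ for some constant~$K$. By Rankin's trick with exponent $1/\log z$, these moduli contribute
$$
\ll V^nY(\log Y)^{O(1)}\sum_{\substack{q_1>Y^{1/8}\\ p\mid q_1\Rightarrow p\leq z}}\frac{\tau(q_1)^K}{q_1}
\ll V^nY(\log Y)^{O(1)}\exp\Bigl(-\frac{(\log\log Y)^2}{8}\Bigr),
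$$
which is acceptable.

For the remaining moduli, we have $m=q_0q_1\leq Y^{1/4}\leq V$. It follows from~\eqref{eq-twist} and Lemma~\ref{lm-good} that
$$
\sum_{c\in\mathcal{B}_q\cap\Zz^n}|T(c,b;q)|\ll V^nM^{\omega(r)}U(\bar{r}b;m).
$$
Shiu's theorem~\cite[Th.\,1]{shiu} states that if $f$ is multiplicative and $0\leq f\leq\tau^{K}$, then for $(v,m)=1$ and $m\leq t^{1/2}$ we have
$$
\sum_{\substack{r\leq t\\ r\equiv v\mods m}}f(r)\ll_K\frac{t}{\varphi(m)\log t}\exp\Bigl(\sum_{p\leq t}\frac{f(p)}{p}\Bigr).
$$
We take $t=Y/m$, and let $f(r)$ be $M^{\omega(r)}$ if $r$ has no prime factor $\leq z$, and $0$ otherwise. Summing over the classes of $r$ modulo~$m$, we find that the remaining moduli contribute
\begin{equation}\label{eq-shiu}
\ll V^n\,\frac{Y(\log\log Y)^{2M}}{\log Y}\sum_{m\leq Y}\frac{g(m)}{m},\qquad g(m)=\frac{1}{\varphi(m)}\sumst_{v\mods m}U(vb;m).
\end{equation}
The function $g$ is multiplicative by~\eqref{eq-twist}. Lemma~\ref{lm-parseval} gives $g(p^j)\ll j$ and $g(p)\leq 1+O(p^{-1/2})$ for all primes~$p$.

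Now let $p\equiv 2\mods 3$ with $p\nmid\Delta N$. We view $\xi=|T(c,vb;p)|$ as a random variable on the set of pairs $(v,c)$, so that $\mathbf{E}(\xi)=g(p)$ and $0\leq\xi\leq M$. By~\eqref{eq-2nd} and Theorem~\ref{th-4}, we have
$$
1+O(p^{-1/2})=\mathbf{E}\bigl((\xi^2-1)^2\bigr)\leq (M+1)^2\,\mathbf{E}\bigl((\xi-1)^2\bigr)=(M+1)^2\bigl(2-2g(p)+O(p^{-1/2})\bigr).
$$
Hence $g(p)\leq 1-\delta_0+O(p^{-1/2})$, where $\delta_0=\frac12(M+1)^{-2}$.

Since $1\leq|N|\leq Y^4$, we have $\sum_{p\mid N}1/p\leq\log\log\log Y+O(1)$. Therefore
$$
\sum_{m\leq Y}\frac{g(m)}{m}\ll\exp\Bigl(\sum_{p\leq Y}\frac{g(p)}{p}\Bigr)\ll(\log Y)^{1-\delta_0/2}\log\log Y.
$$
Together with~\eqref{eq-shiu}, this proves part~(2) with $\delta=\delta_0/3$.

\section{Proof of Theorem~\ref{th-main}}\label{sec-main}

We may assume that $P$ is large. We put $X=P^{3/2}$ and $\nu=N/P^3$, and for $\theta\in\Rr$ we write $\Theta=(1+\theta^2)^{1/2}$.

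\subsection{The delta symbol}

We use a variant of the delta symbol of Duke, Friedlander and Iwaniec~\cite{dfi} and Heath-Brown~\cite{hbdelta}, whose kernel is easy to bound without losing logarithms.

\begin{lemma}\label{lm-delta}
There is a continuous function $\Psi$ on $(0,+\infty)$, with $\Psi(t)\ll(1+t)^{-A}$ and $\Psi(t)=1+O(t^A)$ for every $A>0$, such that for all $k\in\Zz$ we have
$$
(1-\Psi(X))\mathbf{1}_{k=0}=\frac{1}{X^2}\sum_{q\geq 1}\ \sumst_{a\mods q}e\Bigl(\frac{ak}{q}\Bigr)\int_{\Rr}\Psi\Bigl(\frac{q\Theta}{X}\Bigr)e\Bigl(\frac{\theta k}{X^2}\Bigr)d\theta.
$$
\end{lemma}

\begin{proof}
Let $\Phi(t)=(2\pi t^2-1)e^{-\pi t^2}$ and $\Psi(t)=\sum_{j\neq 0}\Phi(jt)$. Poisson summation gives
$$
\Psi(t)=1-2\pi t^{-3}\sum_{m\in\Zz}m^2e^{-\pi m^2/t^2},
$$
and the estimates for $\Psi$ follow from these two expressions.

On $\Rr^2$, the Fourier transform of $v\mapsto\Phi(|v|)$ is its own negative. A lattice $\Gamma\subset\Rr^2$ of covolume~$1$ is isometric to its dual, so $\sum_{v\in\Gamma}\Phi(|v|)=0$. Since $\Phi(0)=-1$, the sum of $\Psi(|v|)$ over the primitive vectors of~$\Gamma$, taken up to sign, equals~$1$.

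For $\alpha\in\Rr$, we apply this to the lattice of vectors $(q/X,X(q\alpha-a))$ with $(q,a)\in\Zz^2$. The primitive vector with $q=0$ has length~$X$. If $q\geq 1$ and $\alpha=a/q+\theta/X^2$, then the length is $q\Theta/X$. Multiplying by $e(\alpha k)$ and integrating over $0\leq\alpha\leq 1$, we obtain the formula.
\end{proof}

We take $k=F(x,y)-N$ and apply Poisson summation in $(x,y)$. This gives
\begin{equation}\label{eq-poisson}
\frac{(1-\Psi(X))R_W(N;P)}{P^{n+3s/2-3}}=\sum_{q\geq 1}\sum_{c,b}\frac{T(c,b;q)}{q^{(n+s-1)/2}}\int_{\Rr}\Psi\Bigl(\frac{q\Theta}{X}\Bigr)I\Bigl(\theta;\frac{Pc}{q},\frac{Xb}{q}\Bigr)e(-\theta\nu)\,d\theta,
\end{equation}
where
$$
I(\theta;\xi,\eta)=\int W(x,y)e(\theta F(x,y)-\xi\cdot x-\eta\cdot y)\,dx\,dy.
$$

\subsection{The oscillatory integrals}

Let $K\subset\Rr^n$ be a compact neighborhood of the projection of the support of~$W$. If $s=1$, we choose $K$ so that $\det H$ does not vanish on it. We fix a large constant~$A$.

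\begin{lemma}\label{lm-int}
We have
$$
I(\theta;\xi,\eta)\ll\Theta^{-s/2}\Bigl(1+\frac{|\eta|}{\Theta}\Bigr)^{-A}J(\theta,\xi),\qquad
J(\theta,\xi)=\int_K\Bigl(1+\frac{|\xi-\theta\nabla C(x)|}{\sqrt{\Theta}}\Bigr)^{-A}dx.
$$
Moreover, $J(\theta,\xi)\ll(1+|\xi|/\Theta)^{-A}$. For $\rho>0$, the set $K_\rho=\{x\in K:|\det H(x)|\geq\rho\}$ contributes
\begin{equation}\label{eq-rho}
\ll\rho^{-1}\Theta^{-n/2}(1+|\xi|/\Theta)^{-A}
\end{equation}
to $J(\theta,\xi)$.
\end{lemma}

\begin{proof}
Let $\phi$ be a smooth function on $\Rr^{n+s}$ with integral~$1$, supported in a small ball around~$0$. Writing $\zeta=(\xi,\eta)$ and $z_u=z+u/\sqrt{\Theta}$, we have
$$
I(\theta;\xi,\eta)=\int\!\!\int\phi(u)W(z_u)e(\theta F(z_u)-\zeta\cdot z_u)\,du\,dz.
$$
Up to a constant, the phase is the sum of $u\cdot(\theta\nabla F(z)-\zeta)/\sqrt{\Theta}$ and a polynomial in~$u$ with bounded coefficients. Integration by parts bounds the integral over~$u$ by $O((1+|\theta\nabla F(z)-\zeta|/\sqrt{\Theta})^{-2A})$.

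For a bounded set $\mathcal{D}\subset\Rr^m$ with $m<A$, and any $\lambda\in\Rr^m$, we have
$$
\int_{\mathcal{D}}\Bigl(1+\frac{|\lambda-\theta w|}{\sqrt{\Theta}}\Bigr)^{-A}dw\ll\Theta^{-m/2}\Bigl(1+\frac{|\lambda|}{\Theta}\Bigr)^{-A}.
$$
The substitution $w=\nabla Q(y)$ now gives the first assertion, and the second is clear. The substitution $w=\nabla C(x)$, which is at most $2^n$-to-one and has Jacobian $\det H(x)$, gives~\eqref{eq-rho}.
\end{proof}

\subsection{The main term}

Since $|\nabla C(x)|\gg|x|^2$, we have $J(\theta,0)\ll\Theta^{-n/4}$, and so $I(\theta;0,0)\ll\Theta^{-7/4}$. By Fourier inversion, $\mathfrak{J}_W$ is the continuous density of the image of the measure $W(z)\,dz$ under~$F$. In particular, both $R_W(N;P)$ and $\mathfrak{J}_W(\nu)$ vanish if $|N|>P^4$. We assume from now on that $|N|\leq P^4$.

The function $\mathcal{A}(q)=q^{-(n+s-1)/2}T(0,0;q)$ is multiplicative, and $\mathcal{A}(p^j)\ll p^{j(1-s/2)}\gamma(p^j)$. By Lemma~\ref{lm-parseval}, we get
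\begin{equation}\label{eq-local}
\mathcal{A}(p)\ll p^{-3/2},\qquad \mathcal{A}(p^2)\ll p^{-3},\qquad \mathcal{A}(p^j)\ll p^{-j}\quad(j\geq 3).
\end{equation}
Thus $\sum_q|\mathcal{A}(q)|q^{1/4}\ll 1$, uniformly for all~$N$. Using $\Psi(t)=1+O(t^{1/4})$, we see that the terms with $(c,b)=(0,0)$ in~\eqref{eq-poisson} contribute
$$
\mathfrak{S}(N)\mathfrak{J}_W(\nu)+O(X^{-1/4}).
$$

\subsection{The non-zero frequencies}

Let $Y\geq 1$ run over the powers of~$2$, and put
$$
\mathcal{E}(Y,\theta)=\Bigl(1+\frac{Y\Theta}{X}\Bigr)^{-s}\sum_{Y/2<q\leq Y}\ \sum_{(c,b)\neq(0,0)}\frac{|T(c,b;q)|}{q^{(n+s-1)/2}}\Bigl|I\Bigl(\theta;\frac{Pc}{q},\frac{Xb}{q}\Bigr)\Bigr|.
$$
The first factor compensates for the sum over~$b$, since
$$
\sum_{b\in\Zz^s}\Bigl(1+\frac{X|b|}{Y\Theta}\Bigr)^{-A}\ll\Bigl(1+\frac{Y\Theta}{X}\Bigr)^s.
$$
In view of the decay of~$\Psi$, it remains to prove that
\begin{equation}\label{eq-goal}
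\sum_Y\int_{\Rr}\Bigl(1+\frac{Y\Theta}{X}\Bigr)^{-A}\mathcal{E}(Y,\theta)\,d\theta\ll(\log P)^{-\delta}.
\end{equation}
We have the trivial bound $q^{-(n+s-1)/2}|T(c,b;q)|\leq q$. Together with Lemma~\ref{lm-int}, it shows that for $A$ large enough, the pairs $(Y,\theta)$ outside the range
\begin{equation}\label{eq-range}
P^{1/2}\leq Y\Theta\leq XP^{1/30}
\end{equation}
contribute $O(P^{-1})$. So we assume~\eqref{eq-range}.

Let $V=Y\sqrt{\Theta}/P$. For fixed $x\in K$, the integrand of $J(\theta,Pc/q)$ is at most
\begin{equation}\label{eq-weight}
\Bigl(1+\frac{|c-q\theta\nabla C(x)/P|}{V}\Bigr)^{-A}.
\end{equation}
We cover $\Rr^n$ by the cubes $q\theta\nabla C(x)/P+Vh+[0,V]^n$ with $h\in\Zz^n$, and apply Theorem~\ref{th-average} for each $x$, $h$ and~$b$. Let $\Lambda(Y)=(\log P)^{-\delta}$ if $Y\geq P$, and $\Lambda(Y)=P^{\eps}$ otherwise. Since $n+3s\geq 9$, we obtain
$$
\mathcal{E}(Y,\theta)\ll\mathcal{E}_1+\mathcal{E}_2,\qquad
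\mathcal{E}_1=\frac{\Lambda(Y)}{P^n}Y^{(n-s+3)/2}\Theta^{(n-s)/2},\qquad
\mathcal{E}_2=\frac{P^{\eps}}{Y^{1/6}\Theta^{s/2}}.
$$
The contribution of $\mathcal{E}_1$ to~\eqref{eq-goal} is
$$
\ll P^{(9-n-3s)/4}\sum_Y\Lambda(Y)\Bigl(\frac YX\Bigr)^{1/2}\Bigl(1+\frac YX\Bigr)^{-1}\ll(\log P)^{-\delta}.
$$
To deal with $\mathcal{E}_2$, we distinguish three cases.

\textbf{Case 1:} $s=1$. Here $K=K_\rho$ for a fixed $\rho>0$. We use~\eqref{eq-rho} instead of~\eqref{eq-weight}, with cubes of side $Y\Theta/P$. This leaves $\mathcal{E}_1$ unchanged, and multiplies $\mathcal{E}_2$ by $\Theta^{-n/2}$. By~\eqref{eq-range}, the resulting term is $\ll P^{\eps-1/12}\Theta^{-3}$, which is acceptable.

\textbf{Case 2:} $s=2$ and $Y\geq P^{1/30}$. Then $\mathcal{E}_2\ll P^{\eps-1/180}\Theta^{-1}$, which is acceptable in the range~\eqref{eq-range}.

\textbf{Case 3:} $s=2$ and $Y<P^{1/30}$. We estimate $\mathcal{E}(Y,\theta)$ directly. By~\eqref{eq-range}, both $V$ and $\Theta^{-1/2}$ are at most $P^{-1/5}$. In particular, the sum of~\eqref{eq-weight} over all~$c$ is $O(1)$. By Lemma~\ref{lm-rank}, $\det H$ is a non-zero polynomial of degree~$n$, so $K\smallsetminus K_\rho$ has measure $O(\rho^{1/n})$. Taking $\rho=P^{-n/10}$ in~\eqref{eq-rho}, we find
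$$
\sum_{c\in\Zz^n}J\Bigl(\theta,\frac{Pc}{q}\Bigr)\ll\rho^{1/n}+\rho^{-1}\bigl(\Theta^{-n/2}+V^n\bigr)\ll P^{-1/10}.
$$
The trivial bound for $T$ now gives $\mathcal{E}(Y,\theta)\ll Y^2P^{-1/10}\Theta^{-1}\ll P^{-1/30}\Theta^{-1}$, which is again acceptable.

This proves~\eqref{eq-goal}, and hence Theorem~\ref{th-main}.

\section{The fourth moment: Proof of Theorem~\ref{th-4}}\label{sec-4}

We may assume that $p$ is large, and in particular that $p\nmid\Delta$. For $\mathbf{a}=(a_1,\dots,a_4)\in(\Ff_p^{\times})^4$, let
$$
E(\mathbf{a})=p^{-n}\sum_{c\in\Ff_p^n}\prod_{i=1}^4S(a_i,c;p).
$$
We have $E(\mathbf{a})\ll 1$. Since the factors are real, orthogonality gives
\begin{equation}\label{eq-E}
E(\mathbf{a})=p^{-2n}\sum_{\substack{x_1,\dots,x_4\in\Ff_p^n\\ x_1+x_2=x_3+x_4}}e\Bigl(\frac{a_1C(x_1)+a_2C(x_2)-a_3C(x_3)-a_4C(x_4)}{p}\Bigr).
\end{equation}
We need three estimates for these correlations. Let $\Pi$ be the hyperplane $a_1+a_2=a_3+a_4$.

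\begin{lemma}\label{lm-generic}
We have $E(\mathbf{a})\ll p^{-n/2}$ with $O(p^3)$ exceptions, of which $O(p^2)$ lie on~$\Pi$.
\end{lemma}

\begin{proof}
The phase in~\eqref{eq-E} is a cubic form in the $3n$ variables $(x_1,x_3,x_4)$. When it is non-singular, the bound follows from Proposition~\ref{pr-deligne}. Its discriminant is a polynomial of bounded degree in~$\mathbf{a}$. At the point $(2,0,1,1)$ of~$\Pi$, the form is $2C(x_1)-C(x_3)-C(x_4)$, which is non-singular. So the discriminant does not vanish identically on~$\Pi$, and both counts follow.
\end{proof}

\begin{lemma}\label{lm-pair}
Let $a\neq a'$ in $\Ff_p^{\times}$. Then $E(a,a',a,a')=1+O(p^{-1/2})$, and the sheaf $\mathcal{S}_a\otimes\mathcal{S}_{a'}$ is geometrically irreducible.
\end{lemma}

\begin{proof}
Let $k$ be a finite extension of~$\Ff_p$, with quadratic character~$\chi_k$. Let $E_k$ be the mean square over~$k^n$ of the trace function of $\mathcal{S}_a\otimes\mathcal{S}_{a'}$. It is given by the analogue of~\eqref{eq-E} over~$k$, in which we put $h=x_1-x_3=x_4-x_2$. We have
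$$
C(x+h/2)-C(x-h/2)=\tfrac12\,x\cdot H(h)x+\tfrac14\,C(h).
$$
So for fixed~$h$ the sum is a product of two Gauss sums, and we get
$$
E_k=\sum_{r=0}^n\Bigl(\frac{\chi_k(aa')}{|k|}\Bigr)^r\sum_{h\in Z_r(k)}\psi_k\Bigl(\frac{(a-a')C(h)}{4}\Bigr).
$$
The term $r=0$ equals~$1$. Let $r\geq 1$. By Lemma~\ref{lm-rank}, the set $Z_r(k)$ contains $O(|k|^{r-1})$ zeros of~$C$. Its other points lie on $O(|k|^{r-1})$ punctured lines through the origin, and the sum over each such line is $O(|k|^{1/2})$ by Weil's bound. Hence $E_k=1+O(|k|^{-1/2})$.

The case $k=\Ff_p$ is the first assertion. By the trace formula and~\cite[3.3.1, 3.4.1]{deligne}, a lisse sheaf on~$\Aa^n$ which is pure of weight~$0$ is geometrically semisimple, and the limit superior over~$k$ of the mean square of its trace function is the dimension of its algebra of geometric endomorphisms. This gives the second assertion.
\end{proof}

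The last lemma is an argument of Goursat--Kolchin--Ribet type (compare~\cite[\S 1.8]{katz-esde}). It does not require the determination of any monodromy group.

\begin{lemma}\label{lm-goursat}
If one of the $a_i$ differs from the other three, then $E(\mathbf{a})\ll p^{-1/2}$.
\end{lemma}

\begin{proof}
By symmetry, we may assume that $a_1\notin\{a_2,a_3,a_4\}$. Let $G$ be the geometric monodromy group of $\bigoplus_i\mathcal{S}_{a_i}$, and let $V_i$ be its representation corresponding to~$\mathcal{S}_{a_i}$. The Lie algebra $\mathfrak{g}$ of~$G$ is semisimple by~\cite[1.3.9, 3.4.1]{deligne}. Lemma~\ref{lm-pair} implies that $V_1$ is irreducible.

\textbf{Step 1.} We show that $\mathfrak{g}$ acts non-trivially on~$V_1$. Otherwise, the image of $G$ in $\mathrm{GL}(V_1)$ is finite. By Jordan's theorem, it has a normal abelian subgroup whose index is bounded in terms of~$n$, and is therefore prime to~$p$. But $\Aa^n$ over $\bar{\Ff}_p$ has no non-trivial connected \'etale Galois cover of degree prime to~$p$. So the image is abelian. This is impossible, since $V_1$ is irreducible of dimension $2^n>1$.

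\textbf{Step 2.} Let $\mathfrak{g}_1$ be the sum of the simple ideals of $\mathfrak{g}$ which act non-trivially on~$V_1$. It is stable under~$G$, it embeds in $\End(V_1)$, and it has no non-zero $G$-invariant vector. We claim that it acts trivially on $V_j$ for $j\geq 2$. If not, the $G$-equivariant map $\mathfrak{g}_1\to\End(V_j)$ is non-zero. Then $\End(V_1)$ and $\End(V_j)$ share a non-trivial irreducible constituent, as well as the trivial one. It follows that
$$
\dim\End_G(V_1\otimes V_j)=\dim\Hom_G(\End(V_1),\End(V_j))\geq 2,
$$
which contradicts Lemma~\ref{lm-pair}.

\textbf{Step 3.} The subspace of $V_1$ killed by $\mathfrak{g}_1$ is stable under~$G$. It is proper by Step~1, so it is zero. By Step~2, the space $V_1\otimes\dots\otimes V_4$ then has no non-zero invariants under~$\mathfrak{g}_1$. Hence it has no non-zero invariants or coinvariants under~$G$, and the group $H^{2n}_c$ of $\bigotimes_i\mathcal{S}_{a_i}$ on $\Aa^n_{\bar{\Ff}_p}$ vanishes. The other cohomology groups have weights at most $2n-1$. Their dimensions are bounded by Proposition~\ref{pr-deligne}\,(2), applied in the $5n$ variables $(c,x_1,\dots,x_4)$. The lemma follows from the trace formula.
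\end{proof}

We can now prove Theorem~\ref{th-4}. Let $\mathcal{M}$ be the average in its statement, and put $B=B(b)$, so that $B(vb)=v^2B$. Since $p\equiv 2\mods 3$, every $\lambda\in\Ff_p^{\times}$ is a cube. We replace $a$ by $\lambda a$ in~\eqref{eq-Tp} and use~\eqref{eq-scale}. This shows that the fourth moment over~$c$ is unchanged when the pair $(N,v^2B)$ is replaced by $(\lambda N,\bar{\lambda}v^2B)$. Averaging over~$\lambda$ and expanding the fourth power, we obtain
$$
\mathcal{M}=\frac{1}{p^2}\sum_{\mathbf{a}\in(\Ff_p^{\times})^4}\chi(a_1a_2a_3a_4)^s\,w(\mathbf{a})E(\mathbf{a}),
$$
where
$$
w(\mathbf{a})=\frac{1}{(p-1)^2}\sum_{\lambda,v\in\Ff_p^{\times}}e\Bigl(-\frac{\lambda N\alpha+\bar{\lambda}v^2B\beta}{p}\Bigr),
$$
with $\alpha=a_1+a_2-a_3-a_4$ and $\beta=\bar{a}_1+\bar{a}_2-\bar{a}_3-\bar{a}_4$. We split the sum over $\mathbf{a}$ into three parts.

First, suppose that $(a_3,a_4)$ is a permutation of $(a_1,a_2)$. Then $w(\mathbf{a})=1$ and the character equals~$1$. By Lemma~\ref{lm-pair}, these terms contribute $2+O(p^{-1/2})$.

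Next, consider the other points of~$\Pi$. For each of them, one coordinate differs from the other three. Since $|w(\mathbf{a})|\leq 1$, Lemmas~\ref{lm-generic} and~\ref{lm-goursat} show that they contribute
$$
\ll p^{-2}\bigl(p^{3-n/2}+p^{3/2}\bigr)\ll p^{-1/2}.
$$

Finally, suppose that $\mathbf{a}\notin\Pi$, so that $N\alpha\neq 0$ in~$\Ff_p$. If $B\beta=0$, then $w(\mathbf{a})=-1/(p-1)$. Otherwise, the sum over~$v$ equals $\pm\chi(\lambda)\tau_p-1$, where $\tau_p$ is the quadratic Gauss sum and the sign does not depend on~$\lambda$. The sum over~$\lambda$ then produces a second Gauss sum. In both cases, $w(\mathbf{a})\ll 1/p$. Lemma~\ref{lm-goursat} applies to all but $O(p^2)$ points, so these terms contribute
$$
\ll p^{-3}\bigl(p^{4-n/2}+p^{5/2}+p^2\bigr)\ll p^{-1/2}.
$$
Adding the three parts gives $\mathcal{M}=2+O(p^{-1/2})$.

\section{Binary quadratic and ternary cubic forms}\label{sec-cor}

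We now prove Corollary~\ref{cor-main}, taking $(n,s)=(3,2)$ and $P=N^{1/3}$.

Let $w$ be smooth and compactly supported on~$\Rr^3$. We take $W(x,y)=w(x)w_0(y)$, where $w_0$ is smooth, compactly supported, and equal to~$1$ on a large disc. Since $Q$ is definite, $R_W(N;P)$ then counts all the representations of~$N$ with weight $w(x/P)$. The image of Lebesgue measure under~$Q$ is $\vol\{Q\leq 1\}$ times Lebesgue measure on $(0,+\infty)$, so
$$
\mathfrak{J}_W(1)=\vol\{y:Q(y)\leq 1\}\int_{C(x)<1}w(x)\,dx.
$$
We approximate the characteristic function of~$\Omega$ from above and from below by such functions~$w$. Since $\mathfrak{S}(N)$ is bounded, part~(1) follows from Theorem~\ref{th-main}.

For part~(2), we write $\mathfrak{S}(N)=\prod_p\sigma_p$, where
$$
\sigma_p=\lim_{j\to+\infty}p^{-4j}\,\bigl|\{(x,y)\mods{p^j}:F(x,y)\equiv N\mods{p^j}\}\bigr|.
$$
By~\eqref{eq-local}, we have $\sigma_p=1+O(p^{-3/2})$ uniformly in~$N$. It is therefore enough to find a non-singular solution modulo every prime, since Hensel's lemma then gives $\sigma_p\geq p^{-4}$.

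Choose $x_0$ with $p\nmid C(x_0)$. If $p$ is odd, then $N-C(x)$ is non-zero modulo~$p$ for $x=0$ or for $x=x_0$. It is then congruent to $y_1^2+y_2^2$ for some $y\not\equiv 0\mods p$, and this solution is non-singular. If $p=2$, we take $x=x_0$ and $y=(N-1,0)$. This solution is non-singular because $x_0\cdot\nabla C(x_0)=3C(x_0)$ is odd.

Thus $\mathfrak{S}(N)\gg 1$. The last assertion of the corollary follows from part~(1) with $\Omega=(0,1]^3$.

\end{document}
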